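\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newcommand{\CS}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}

\title{Causal set d'Alembertians for\\ globally hyperbolic spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each dimension $d\ge2$ we construct a retarded operator on scalar fields on a causal set, using only order and counting. On a single sprinkling of the future of a Cauchy surface in any globally hyperbolic spacetime, with or without caustics, the operator converges to $\Box-\frac12R$ and its inverse converges to the retarded Green operator. Any mass and curvature coupling can be included. Both errors are bounded by a power of the discreteness length.
\end{abstract}

\section{Discrete d'Alembertians}

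If spacetime is a causal set, waves must propagate by a rule that refers only to the order, and this rule must reproduce the curved space wave equation at large scales. The obstacle is that the elements at small proper time from a given element are spread along the whole of its light cone. Sorkin found that in 2 dimensions their contributions cancel if successive layers are given alternating signs \cite{Sorkin}. Benincasa and Dowker treated 4 dimensions \cite{BD}, and Dowker and Glaser treated general $d$ \cite{DG}. We begin with what is known about these operators.

Let $(\CS,\preceq)$ be a causal set obtained by Poisson sprinkling at density $\rho=l^{-d}$. For $y\prec x$, let $n(x,y)$ be the number of elements strictly between $y$ and $x$. The operators of \cite{DG} have the form
\begin{equation}\label{layers}
\phi\ \longmapsto\ \frac1{\xi^2}\Big(\alpha_d\,\phi(x)+\epsilon\sum_{y\prec x}c_\epsilon\big(n(x,y)\big)\,\phi(y)\Big),\qquad \epsilon=(l/\xi)^d,
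\end{equation}
where $\xi\ge l$ is a nonlocality scale. In Minkowski spacetime the mean of \eqref{layers} tends to $\Box\phi$. In curved spacetime it was shown in \cite{DG}, for $2\le d\le7$, that the limit is $(\Box-\frac12R)\phi$ \emph{if} it is local. Glaser extended this to all $d$ \cite{Glaser}, and Belenchia \cite{Belenchia} to the larger family of operators introduced in \cite{ASS}. Belenchia, Benincasa and Dowker proved that the limit is local for $d=4$, assuming that the light cone has no caustics in the support of $\phi$ \cite{BBD}. The related limit of the action on small causal diamonds was studied in \cite{MW}.

These results concern the mean of the operator on a given smooth field. They do not imply that solutions of the discrete equation converge. Indeed, Aslanbeigi, Saravani and Sorkin found numerically that the mean 4 dimensional operator has exponentially growing modes \cite{ASS}. Propagators have instead been constructed directly, in low dimensions, for flat, nearly flat and constant curvature spacetimes \cite{Johnston,XDS,Kastrati}. In another direction, distances and coordinates recovered from the order have been used to define a local d'Alembertian in Minkowski spacetime \cite{BK} and to estimate the Riemann tensor \cite{Madsen}.

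We prove convergence of an operator \emph{and of its solutions}, on a single sprinkling, in every dimension and with no restriction on curvature or caustics. For this we make two changes to \eqref{layers}. We choose weights whose symbol has no spurious zeros. We also multiply each term by a factor, determined by a second count, that switches off each generator of the light cone before it reaches a caustic.

\subsection{The weights}

The signature is $(-+\dots+)$ and $Q(X):=-g(X,X)$. We write $O(z^\infty)$ for a quantity that is $O(|z|^N)$ for every $N$. As in \cite{ASS}, a Lorentz invariant retarded kernel is described by its Laplace transform, and growing modes come from complex zeros of the symbol. We start from the symbol
\begin{equation}\label{symbol}
S(z):=\exp\left(\frac{\log z}{1+\exp(z^{1/4}-z^{-1/4})}\right),\qquad F:=1-S,
\end{equation}
on the sector $|\arg z|<2\pi$ of the Riemann surface of the logarithm. In this sector $z^{1/4}-z^{-1/4}$ is purely imaginary only when $|z|=1$, and then its modulus is less than $2<\pi$. So $S$ is analytic and has no zeros. Uniformly on closed subsectors,
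\begin{equation}\label{asym}
S(z)=z+O(z^\infty)\quad(z\to0),\qquad S(z)=1+O(z^{-\infty})\quad(z\to\infty).
\end{equation}

Let $\mathcal S$ be the space of Schwartz functions on $\mathbb R$ that vanish for $s\le0$ and whose moments all vanish. It is closed under differentiation, multiplication by $s$, and integration from $0$. The Fourier transform of a member of $\mathcal S$ vanishes to infinite order at the origin.

Let $\Phi$ be $F$ or one of its derivatives, let $\tilde\Phi(\alpha)=\int_0^\infty\Phi(z)z^{\alpha-1}\dd z$, and for $s>0$ define
\begin{equation}\label{kappa}
\kappa_\Phi(s):=\frac1{2\pi i}\int_{\mathrm{Re}\,\alpha=d}\frac{\tilde\Phi(\alpha)}{C(\alpha)}\,s^{\alpha-d/2}\,\dd\alpha,
\end{equation}
where $C(\alpha):=\pi^{d/2-1}2^{2\alpha-1}\Gamma(\alpha)\Gamma(\alpha+1-\frac d2)$. Put $\kappa_\Phi=0$ for $s\le0$.

We claim that $\kappa_\Phi\in\mathcal S$. By \eqref{asym}, the function $\alpha(\alpha+1)\tilde\Phi(\alpha)=\int_0^\infty\Phi''(z)z^{\alpha+1}\dd z$ is entire. Rotating the contour to $\arg z=\pm3\pi/2$ shows that it is $O(e^{-3\pi|\mathrm{Im}\,\alpha|/2})$ in vertical strips. There $1/C$ grows at most like a power times $e^{\pi|\mathrm{Im}\,\alpha|}$, and the factor $1/\Gamma(\alpha)$ cancels the poles of $\tilde\Phi$. Thus $\tilde\Phi/C$ is entire and decays exponentially in vertical strips. Moving the contour in \eqref{kappa} shows that $\kappa_\Phi$ and its derivatives decay rapidly at $0$ and $\infty$. The $j$th moment of $\kappa_\Phi$ is the value of $\tilde\Phi/C$ at $\alpha=\frac d2-1-j$, and this vanishes because of the second Gamma function.

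Riesz's formula \cite{Riesz}, previously applied to causal sets in \cite{Johnston2}, says that $Q(X)^{\alpha-d/2}/C(\alpha)$, restricted to the solid past or future cone, has Laplace transform $Q(p)^{-\alpha}$. By Mellin inversion,
\begin{equation}\label{laplace}
\int_{\rm cone}\kappa_\Phi(Q(X))\,e^{g(p,X)}\,\dd^dX=\Phi(Q(p))
\end{equation}
for $p$ timelike and in the same cone. Our weight function is $k:=\kappa_F$.

\subsection{The operator}

Let $v_d\tau^d$ be the volume of a flat causal interval of height $\tau$. Fix a smooth nondecreasing function $\chi$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$, and a second length $\eta>\xi$. On a causal set in which every element has a finite past, define for $y\prec x$
\begin{align}
\Theta(x,y)&:=l^2\big(n(x,y)/v_d\big)^{2/d},\\
W(x,y)&:=\frac{l^d}{\eta^d}\sum_{z\prec y}\chi\Big(\frac{\Theta(y,z)}{\eta^2}\Big)\Big[1-\chi\Big(\frac{\Theta(x,z)}{4\eta^2}\Big)\Big],\\
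K(x,y)&:=\xi^{-d}\,\chi\big(W(x,y)\big)\,k\big(\Theta(x,y)/\xi^2\big).
\end{align}
Here $\Theta$ estimates the squared proper time. The sum $W$ counts elements to the past of $y$ that are still close to the light cone of $x$. There are few of these when the generator through $y$ is about to leave the boundary of $J^-(x)$. The d'Alembertian is
\begin{equation}\label{B}
B\phi(x):=\frac1{\xi^2}\Big(-\phi(x)+l^d\sum_{y\prec x}K(x,y)\phi(y)\Big).
\end{equation}
To include a real mass $m$ and a real curvature coupling $\zeta$, put
\begin{equation}\label{q}
q(x):=(2\zeta-1)\,(B1)(x)-m^2,\qquad K'(x,y):=\big(1+\xi^2q(x)\big)K(x,y),
\end{equation}
and let $B_{m,\zeta}$ be \eqref{B} with $K'$ in place of $K$. Thus $B_{0,1/2}=B$. These operators are triangular with diagonal $-\xi^{-2}$, so $B_{m,\zeta}^{-1}f$ always exists and is computed element by element.

\begin{theorem}
Let $\M$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$ with a smooth spacelike Cauchy surface $\Sigma$. Let $\CS$ be a sprinkling of $I^+(\Sigma)$ at density $\rho$. In any fixed unit of length, set
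\[
\xi=\rho^{-\gamma},\qquad \eta=\frac1{\log\rho},\qquad\text{where}\quad 0<\gamma<\frac1{10d+8}.
\]
Let $D\subset I^+(\Sigma)$ be compact, $\phi\in C^\infty(\M)$ and $f\in C_c^\infty(I^+(\Sigma))$. Let $\phi_f$ be the retarded solution of $(\Box-m^2-\zeta R)\phi_f=f$. Then there are constants $C,c>0$ such that for large $\rho$, with probability at least $1-e^{-c\log^2\rho}$, every $x\in\CS\cap D$ satisfies
\begin{align}
\big|B_{m,\zeta}\,\phi(x)-(\Box-m^2-\zeta R)\phi(x)\big|&\le C\xi,\label{main1}\\
\big|B_{m,\zeta}^{-1}f(x)-\phi_f(x)\big|&\le C\xi.\label{main2}
\end{align}
\end{theorem}

By the Borel--Cantelli lemma, both limits hold almost surely along $\rho=1,2,\dots$. The rest of the paper is the proof. Section \ref{sec:caustics} contains the geometry and section \ref{sec:scale} the estimates for the kernel. Sections \ref{sec:curv} and \ref{sec:stab} show that the continuum version of $B$ is consistent and stable, and section \ref{sec:fluct} passes to the sprinkling.

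\section{Caustics}\label{sec:caustics}

We can write $\M=\mathbb R\times\Sigma$, where the level sets of $t$ are spacelike Cauchy surfaces orthogonal to $\partial_t$ and $\Sigma=\{t=0\}$ \cite{BS}. Choose $0<t_*<T$ so that $D$ and the support of $f$ lie in $\{t_*<t<T\}$. The theorem involves only the compact set $J^-(D)\cap\{t\ge0\}$, so we may assume that $\Sigma$ is compact. To arrange this, take a compact smooth domain in $\Sigma$ whose interior contains the projection of that set. Double the domain, and extend the lapse, the spatial metrics and the fields from a neighbourhood of the projection. The resulting spacetime is globally hyperbolic and has the same $J^-(D)\cap\{t\ge0\}$.

From now on points have $0\le t\le T$, and a point $x$ at which an operator is evaluated has $t(x)\ge t_*$. Lengths of vectors refer to an auxiliary Riemannian metric. For $y\in J^-(x)$, the time difference $h=h(x,y):=t(x)-t(y)$ is comparable to the distance between $x$ and $y$. The symbol $\lesssim$ means an inequality up to a constant independent of $\rho$, which is always taken large. We put $\Lambda:=\log\rho=1/\eta$.

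Let $V(x,y)$ be the volume of $J^-(x)\cap J^+(y)$. It is continuous, and it is positive exactly on timelike pairs. Put $\bar\Theta:=(V/v_d)^{2/d}$. We define $\bar W,\bar K,\bar B,\bar q,\bar K',\bar B_{m,\zeta}$ by replacing $\Theta$ with $\bar\Theta$, and $l^d\sum$ with the volume integral over $\{t>0\}$. The bar therefore denotes a continuum counterpart and not an exact mean.

Call $(x,y)$ a \emph{null pair} if $x\ne y$ and $y\in J^-(x)\setminus I^-(x)$. A null pair is \emph{regular} if just one null geodesic joins its points and they are not conjugate along it. Otherwise it is a \emph{cut pair}. We use two standard facts \cite[ch.~9]{BEE}. First, the ends of a proper subsegment of an achronal null geodesic form a regular pair. Second, near a regular pair or the diagonal, the function
\[
\sigma(x,y):=Q(\exp_x^{-1}y)
\]
is smooth, two points are causally related exactly when $\sigma\ge0$, and $\sigma$ is then their squared Lorentzian distance. In particular the cut pairs form a closed set that avoids the diagonal.

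In normal coordinates about any point, write
\begin{equation}\label{gauss}
\sigma(\exp Y,\exp Z)=Q(Y-Z)+E(Y,Z).
\end{equation}
By the Gauss lemma, $E$ and its first derivatives vanish when $Y$ and $Z$ are collinear. For small vectors it follows that $E=O(|Z-cY|^2)$ for every $|c|\le1$, and likewise with $Y$ and $Z$ exchanged.

\subsection{Volumes of thin intervals}\label{sec:thin}

We show that
\begin{equation}\label{b}
\bar\Theta=b\,\sigma
\end{equation}
on causal pairs near any regular pair, with $b$ positive and smooth up to the light cone. The leading behaviour for $d=4$ was found in \cite{BBD}. We use the rescaling of Penrose's plane wave limit \cite{Penrose}.

Let $Y=\exp_x^{-1}y$ and $\tau^2=Q(Y)$. Choose smoothly a past directed null vector $\nu$ with $g(\nu,Y)=-\frac12$. Then $Y-\tau^2\nu$ is null, and the pair is smoothly parametrised by $x$, this null vector and $\tau^2$. Write $z=\exp_x(vY+u\nu+\omega)$, with $\omega$ orthogonal to $Y$ and $\nu$. By \eqref{gauss},
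\begin{equation}\label{sigmas}
\begin{split}
\sigma(x,z)&=v^2\tau^2+vu-|\omega|^2,\\
\sigma(z,y)&=(1-v)^2\tau^2-(1-v)u-|\omega|^2+E,
\end{split}
\end{equation}
where $E$ vanishes to second order at $u=0$, $\omega=0$. Let $E_v(\omega)$ be its quadratic part at $\tau=u=0$.

The form $P_v(\omega):=|\omega|^2-vE_v(\omega)$ is positive definite for $0\le v\le1$. This is clear at $v=0$. At $v=1$ it is the squared length of $\dd\exp_x(\omega)$, a vector orthogonal to the null geodesic and not tangent to it. For $0<v_0<1$, consider $(1-v_0)\sigma(x,\cdot)+v_0\sigma(\cdot,y)$, which is critical at the point $v=v_0$ of the geodesic. Its Hessian sends a vector to a nonzero multiple of the jump in the derivative of the broken Jacobi field that takes this value there and vanishes at $x$ and $y$. Since $x$ and $y$ are not conjugate, the Hessian is nondegenerate. By \eqref{sigmas}, the quadratic part of the function is $(v-v_0)u-P_{v_0}(\omega)$ plus terms in $u^2$ and $u\omega$. So $P_{v_0}$ is nondegenerate, and positivity follows by continuity.

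For pairs close to the given one, global hyperbolicity confines the interval to an arbitrarily small neighbourhood of the null segment. In the interval, the reverse triangle inequality gives $0\le\sigma(x,z),\sigma(z,y)\le\tau^2$. Taking the difference of the equations \eqref{sigmas} gives $|u|\lesssim\tau^2+|\omega|^2+u^2$. Adding them with weights $1-v$ and $v$ gives $|\omega|^2\lesssim\tau^2+u^2$. Hence $|u|+|\omega|^2\lesssim\tau^2$.

Now replace $(u,\omega)$ by $(\tau^2u,\tau\omega)$, and put $\sigma_1=\sigma(x,z)/\tau^2$ and $\sigma_2=\sigma(z,y)/\tau^2$. These are smooth in $\tau$ through $\tau=0$. The interval becomes the uniformly bounded region
\[
\mathcal D_\tau=\{\sigma_1\ge0,\ \ \sigma_2\ge0,\ \ 2v+u\ge0,\ \ \sigma_1\le1\},
\]
in which the last two conditions select the past cone of $x$ and the future cone of $y$. At $\tau=0$,
\begin{equation}\label{combo}
(1-v)\sigma_1+v\sigma_2=v(1-v)-P_v(\omega).
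\end{equation}
Using this one checks that on $\mathcal D_0$ the last two conditions are strict, except at the vertices $(v,u,\omega)=(0,0,0)$ and $(1,0,0)$. There $\sigma_1$ and $\sigma_2$ respectively have a nondegenerate Lorentzian critical point, with critical value $0$ for all $\tau$.

Elsewhere the active constraints have independent differentials. For suppose that $c_1\dd\sigma_1+c_2\dd\sigma_2=0$ with $c_1\sigma_1=c_2\sigma_2=0$ and $(c_1,c_2)\neq0$. The $u$ component gives $(c_1,c_2)\propto(1-v,v)$, and then the $\omega$ component gives $\omega=0$. Equation \eqref{combo} gives $v=0$ or $v=1$, and the $v$ component gives $u=0$.

The implicit function theorem and the Morse lemma now provide charts covering $\mathcal D_0$, smooth in all the parameters, in each of which $\mathcal D_\tau$ is a fixed set. A partition of unity shows that $V/\tau^d$ is smooth and positive. It is even in $\tau$, by the symmetry $(\tau,\omega)\to(-\tau,-\omega)$. By Whitney's theorem \cite{Whitney} it is a smooth function of $\tau^2$, which proves \eqref{b}.

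Near the diagonal, we apply the same argument to the metrics obtained by dilating normal coordinates at $x$ by a factor $r$ and dividing by $r^2$. They depend smoothly on $(x,r)$ and are flat at $r=0$. For timelike directions no rescaling by $\tau$ is needed. We conclude that $b(x,\exp_xrX)$ is smooth in $(x,r,X)$ for small $r\ge0$ and past causal $X$ with $|X|=1$. The same holds with past and future exchanged. The small interval formula of \cite{GS} supplies the first Taylor coefficients:
\begin{equation}\label{bexp}
b(x,\exp_xX)=1+\frac{\Ric(X,X)}{12(d+1)}-\frac{R\,Q(X)}{12(d+1)(d+2)}+O(|X|^3).
\end{equation}

\subsection{The cutoff}

Let $\mathcal B$ be the compact set of null pairs $(x,y)$ with $t(x)\ge t_*$ that are cut pairs or have $t(y)=0$. Put $w:=\chi(\bar W)$. We prove that for every sufficiently small $\delta_0>0$, and for some fixed neighbourhood $\mathcal U$ of $\mathcal B$, the following hold at large $\rho$.
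\begin{itemize}
\item[(W1)] $w=1$ when $h\le2\delta_0$ and $\bar\Theta\le\xi$.
\item[(W2)] $w=0$ on $\mathcal U$.
\item[(W3)] For $y\in I^-(x)$ with $h\ge\delta_0/2$, $w$ is smooth in $y$, and each $y$ derivative is bounded by a constant times a power of $\Lambda$.
\end{itemize}

Fix $\delta_1$ much smaller than $t_*$ and than the minimum of $h$ on $\mathcal B$, so that normal coordinates are available and $0.9\le b\le1.1$ at distances of order $\delta_1$. We work in normal coordinates at $y$, with time axis normal to the level set of $t$. A future causal vector can be written as $X=X_+e_++X_-e_-$ with $X_+\ge X_-\ge0$, where $e_\pm=\frac12(e_0\pm e_1)$ for a suitable spatial axis $e_1$. Write $z=\exp_yZ$ with $Z=-(ve_++ue_-+\omega)$, so that $Q(Z)=vu-|\omega|^2$.

For (W1), take $X=\exp_y^{-1}x$. Then $X_+\lesssim\delta_0$ and $X_-\lesssim\xi^{1/2}\ll\eta^2$. For a large constant $C_1$, consider the points $z$ with
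\[
C_1\delta_0\le v\le\delta_1,\qquad|\omega|\le\eta,\qquad 2.5\,\eta^2\le Q(Z)\le3\eta^2 .
\]
They have $u\le4\eta^2/v$. We find
\begin{align*}
Q(X-Z)&\le3\eta^2+4\eta^2X_+/v+O(\xi^{1/2}),\\
|X+(X_+/v)Z|^2&\lesssim\xi+\eta^2X_+^2/v^2 .
\end{align*}
By \eqref{gauss}, $\sigma(x,z)\le3.5\,\eta^2$ if $C_1$ is large. So $\bar\Theta(x,z)\le4\eta^2$ and $\bar\Theta(y,z)\ge2\eta^2$, and these points count fully in $\bar W$. Their volume is at least a constant times $\eta^d\log(\delta_1/C_1\delta_0)$. Hence $\bar W\ge2$ if $\delta_0$ is small.

For (W2), note that a point $z$ contributing to $\bar W$ has $\bar\Theta(x,z)\le8\eta^2$. Given $\delta_2>0$, all such points lie within $\delta_2$ of $y$, provided $\mathcal U$ and $\eta$ are small. Otherwise compactness would give $(x,y)\in\mathcal B$ and $z\in J^-(y)\setminus\{y\}$ with $t(z)\ge0$ and $V(x,z)=0$. Then $t(y)>0$, and $y$ would be interior to an achronal null geodesic from $x$ to $z$. This would make $(x,y)$ regular, a contradiction.

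Choose $x_1$ on a causal curve from $y$ to $x$ with $h(x_1,y)=\delta_1$, and take $X=\exp_y^{-1}x_1$. Since $|\omega|^2\le vu$, we have
\begin{align*}
Q(X-Z)&\ge X_+u+X_-v,\\
|Z+(v/X_+)X|^2&\lesssim(\delta_2/\delta_1)(X_+u+X_-v).
\end{align*}
For $\delta_2\ll\delta_1$, equation \eqref{gauss} gives $\sigma(x_1,z)\ge\frac12X_+u$. But $\bar\Theta(x_1,z)\le\bar\Theta(x,z)\le8\eta^2$. So $u\lesssim\eta^2$, $v\lesssim\delta_2$ and $|\omega|^2\lesssim\delta_2\eta^2$, with constants independent of $\delta_2$. Therefore $\bar W\lesssim\delta_2^{d/2}$, and $\bar W\le1$ if $\delta_2$ is small.

For (W3), only the factor $\chi(\bar\Theta(y,z)/\eta^2)$ in the integrand of $\bar W$ depends on $y$. As $\eta\to0$, the contributing triples $(x,y,z)$ accumulate on triples that lie on one achronal null geodesic and have $h(x,y)\ge\delta_0/2$. The limiting pairs $(y,z)$ form a compact set, and each is regular or diagonal, because its segment extends to $x$. So section \ref{sec:thin} applies uniformly to the contributing pairs $(y,z)$. They have $h(y,z)\gtrsim\eta$, and hence $|\partial_y^\alpha\bar\Theta(y,z)|\lesssim\eta^{-|\alpha|}$. Differentiating under the integral gives $|\partial_y^\alpha\bar W|\lesssim\eta^{-d-3|\alpha|}$, which proves (W3).

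\section{Nonlocality Scale}\label{sec:scale}

We next estimate operators with kernels
\begin{equation}\label{A}
A(x,y)=a(x,y)\,\xi^{-d}\,\kappa\big(\beta\sigma/\xi^2\big),\qquad y\in J^-(x),
\end{equation}
where $\kappa\in\mathcal S$ and $\beta=1+\theta(b-1)$ for a constant $\theta\in[0,1]$. The amplitude $a$ is measurable in $x$ and smooth in $y$. Norms are taken on a slab $\{t_0<t<t_1\}$ with $t_*\le t_0<t_1\le T$, and $\|\cdot\|$ is the $L^2$ norm. Functions on the slab are extended by zero to the past, and $H^1$ consists of those that vanish at $t=t_0$. In $A1$, the function $1$ is not truncated.

Call $A$ a \emph{shell of size $r$} if $|\partial_y^\alpha a|\le C_\alpha r^{-|\alpha|}$ and one of the following holds:
\begin{itemize}
\item $r\ge\xi$, and $a$ is supported where $r\le h\le4r$ and $h\le2\delta_0$;
\item $r=1$, and $a$ is supported in a small fixed neighbourhood of a regular pair with $t(y)>0$.
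\end{itemize}
We claim that for a shell, and for every $N$,
\begin{equation}\label{shell}
\|A\|\lesssim1,\qquad|A1|\lesssim(\xi/r)^N,\qquad\|A\psi-(A1)\psi\|\lesssim\frac{\xi^2}{r}\,\|\psi\|_{H^1}.
\end{equation}
Each constant depends linearly on finitely many of the $C_\alpha$.

For the first estimate, cut the range of $x$ into coordinate cubes whose side is a small multiple of $r$. Each cube sees only points $y$ within distance $O(r)$, so it is enough to treat one cube. After rescaling the coordinates by $r$, the phase $\sigma/r^2$ has bounded derivatives. Its mixed Hessian is uniformly nondegenerate, because $x$ and $y$ are not conjugate. Extend $a$ and $\beta$ in $y$ a little way across the smooth hypersurface $\sigma=0$, keeping their bounds \cite{Seeley}. This does not change $A$, since $\kappa$ vanishes for negative arguments. Now write
\[
\kappa(\beta\sigma/\xi^2)=\frac1{2\pi}\int e^{ip\sigma/\xi^2}\,\beta^{-1}\hat\kappa(p/\beta)\,\dd p .
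\]
For fixed $p$ we obtain, in the rescaled coordinates, $(r/\xi)^d$ times an oscillatory integral operator $A_p$ with frequency $p'=pr^2/\xi^2$. Its amplitude and the first $d+1$ derivatives of this amplitude in $y$ are bounded by a multiple of $M(p)=\min(|p|,|p|^{-1})^{d+2}$.

We use H\"ormander's argument \cite{Hormander}, which needs no smoothness of the amplitude in $x$. Integrating by parts $d+1$ times in $y$ bounds the kernel of $A_pA_p^*$ by a multiple of $M(p)^2(1+|p'||x-x'|)^{-d-1}$. Schur's test gives
\[
(r/\xi)^d\|A_p\|\lesssim(r/\xi)^d|p'|^{-d/2}M(p)=|p|^{-d/2}M(p),
\]
and this is integrable in $p$.

For the other two estimates, note that $|\nabla_y(\beta\sigma)|\gtrsim r$ on the support of $a$, provided $\delta_0$ and the neighbourhoods of the regular pairs are small. Write $\kappa$ as the derivative of a member of $\mathcal S$ and integrate by parts in $y$. There is no boundary term on the light cone, and we get
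\begin{equation}\label{parts}
A\psi=\frac{\xi^2}{r}\,A'\nabla\psi+\frac{\xi^2}{r^2}\,A''\psi,
\end{equation}
where $A'$ and $A''$ are shells of size $r$. Iterating this with $\psi=1$ proves the second estimate. For $r=1$ the third follows at once. Otherwise apply \eqref{parts} $N$ times to the function $y\mapsto\psi(y)-\psi(x)$. The gradient terms have total norm $\lesssim(\xi^2/r)\|\nabla\psi\|$. The last term is bounded by a multiple of
\[
(\xi/r)^{2N}\xi^{-d}\int_{y\in J^-(x),\ h\le4r}|\psi(y)-\psi(x)|\,\dd y .
\]
Integrating $\nabla\psi$ along coordinate segments shows that its norm is $\lesssim(\xi/r)^{2N-d}\,r\|\nabla\psi\|$. Taking $2N\ge d+2$ completes the proof of \eqref{shell}.

Say that \eqref{A} has \emph{order $j\ge0$} if $a$ is supported in $h\le2\delta_0$ and $|\partial^\alpha_ya|\lesssim h^{j-|\alpha|}$. A smooth dyadic partition in $h$ splits such an operator into a tip with $h\le2\xi$, and terms that are $r^j$ times shells of sizes $r=\xi,2\xi,4\xi,\dots$. The kernel of the tip is $O(\xi^{j-d})$ on a ball of radius $O(\xi)$. So it obeys the same bounds as $\xi^j$ times a shell of size $\xi$. Therefore
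\begin{equation}\label{order}
\|A\|\lesssim\sum_rr^j,\qquad|A1|\lesssim\xi^j,\qquad\|A\psi-(A1)\psi\|\lesssim\xi^2\sum_rr^{j-1}\,\|\psi\|_{H^1}.
\end{equation}
On a slab of thickness $\delta\in[\xi,\delta_0]$, we may multiply $a$ by $1-\chi(h/\delta)$ without changing the operator. The sums then run only over $r\lesssim\delta$, and the constants are independent of $\delta$.

Finally, we decompose $\bar K$, adapting the division into near, light cone and deep regions used in \cite{BBD}. The kernel is $O(\xi^\infty)$ wherever $\bar\Theta>\xi$. By (W1) and (W2),
\begin{equation}\label{split}
\bar K=\chi_0\,\xi^{-d}k(b\sigma/\xi^2)+K_{\rm far}+O(\xi^\infty),\qquad\chi_0:=1-\chi(h/\delta_0).
\end{equation}
Here $K_{\rm far}$ is obtained by covering the compact set of null pairs with $h\ge\delta_0$ outside $\mathcal U$, all of which are regular, by finitely many small neighbourhoods. By (W3) it is a finite sum of shells of size $1$, with each $C_\alpha$ bounded by a constant times a power of $\Lambda$. Cut pairs have disappeared from the problem.

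\section{Scalar Curvature}\label{sec:curv}

We show that for smooth $\phi$ and every $N$, uniformly for $t_*\le t(x)\le T$,
\begin{equation}\label{expansion}
\bar B_{m,\zeta}\,\phi=\sum_{j<N}\xi^jL_j\phi+O(\xi^N),\qquad L_0=\Box-m^2-\zeta R,
\end{equation}
where the $L_j$ are differential operators with smooth coefficients.

Absorbing $\phi$ into the amplitude in \eqref{shell} gives $K_{\rm far}\phi=O(\xi^\infty)$. In the first term of \eqref{split}, put $\kappa_i(s)=s^ik^{(i)}(s)\in\mathcal S$ and use Taylor's formula:
\begin{multline}\label{taylor}
k(b\sigma/\xi^2)=\sum_{i<N}\frac{(b-1)^i}{i!}\,\kappa_i(\sigma/\xi^2)\\
+\int_0^1\frac{(1-\theta)^{N-1}}{(N-1)!}\,\frac{(b-1)^N}{\beta^N}\,\kappa_N(\beta\sigma/\xi^2)\,\dd\theta .
\end{multline}
The last term has order $2N$. In normal coordinates $X$ at $x$, section \ref{sec:thin} lets us expand $(b-1)^i\phi\sqrt{-g}$ into homogeneous functions $a_j(X)$ of degree $j<N$ and a remainder of order $N$. By \eqref{order} the remainders contribute $O(\xi^N)$. Each homogeneous term contributes
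\[
\int\chi_0(X)\,\xi^{-d}\kappa_i(Q(X)/\xi^2)\,a_j(X)\,\dd^dX=\xi^j\langle\kappa_i,a_j\rangle+O(\xi^\infty).
\]
Here $\langle\kappa,a\rangle$ is the integral of $\kappa(Q)a$ over the past cone, summed over dyadic shells. By the second estimate in \eqref{shell}, applied in flat space, the $n$th shell contributes $O(2^{-nN'})$ for every $N'$. The same is true after differentiating in $x$ in an orthonormal frame. So the coefficients are smooth in $x$, and they are linear in finitely many derivatives of $\phi$ at $x$.

The shell estimate is uniform under multiplication by $e^{g(p,X)}$, as $p\to0$ along a past timelike ray. So we can read off moments by differentiating \eqref{laplace}, in which $F(Q(p))=1+g(p,p)+O(p^\infty)$:
\[
\langle k,1\rangle=1,\qquad\langle k,X^\mu\rangle=0,\qquad\langle k,X^\mu X^\nu\rangle=2g^{\mu\nu}.
\]
Differentiating under a dilation of $X$ gives $\langle\kappa_1,a_2\rangle=-\frac{d+2}2\langle k,a_2\rangle$. Now use \eqref{bexp} and $\sqrt{-g}=1-\frac16\Ric(X,X)+O(|X|^3)$. The terms of $\bar K\phi$ of degree $0$ and $1$ are $\phi$ and $0$. The coefficient of $\xi^2$ is
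\[
\Box\phi-\frac R3\phi-\frac{d+2}2\left(\frac{2R}{12(d+1)}+\frac{2dR}{12(d+1)(d+2)}\right)\phi=\Box\phi-\frac12R\phi .
\]
The coefficient $-\frac12$ is the one found in \cite{DG,Glaser,Belenchia}, but locality of the limit is now proved. In particular $\bar q$ has an expansion with smooth coefficients and leading term $(\frac12-\zeta)R-m^2$. Since $\bar B_{m,\zeta}\phi=\bar B\phi+\bar q\,\bar K\phi$, we obtain \eqref{expansion}.

\section{Stability}\label{sec:stab}

The aim of this section is the bound
\begin{equation}\label{stable}
\|(1-\bar K')^{-1}\|\lesssim\Lambda^C\xi^{-2}\qquad\text{on }L^2(\{t_*<t<T\}).
\end{equation}
The inverse exists, because $\bar K'$ is a bounded Volterra kernel. Dividing by $1+\xi^2\bar q$, we see that it is enough to prove $\|\psi\|\lesssim\Lambda^C\|\varphi\|$ for $L^2$ solutions of
\begin{equation}\label{eqn}
(1-\bar K-\xi^2\tilde q)\psi=\xi^2\varphi,
\end{equation}
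where $\tilde q=\bar q/(1+\xi^2\bar q)$ is uniformly bounded. On any slab we use the norm
\[
\|\psi\|_*:=\inf\big\{\xi^{-2}\|\psi_0\|+\|\psi_1\|_{H^1}\,:\ \psi=\psi_0+\psi_1\big\}.
\]
On a slab of thickness $\delta\ge\xi$, the Poincar\'e inequality gives $\|\psi\|\lesssim\delta\|\psi\|_*$.

\subsection{Functions of the d'Alembertian}

We compare $\bar K$ with a superposition of massive Green operators. Such a continuum of masses appears in the flat space theory in \cite{BBL}. By \eqref{asym} and Cauchy's formula on the plane cut along the negative axis,
\begin{equation}\label{stieltjes}
F(z)=\int_0^\infty\frac{\mu(\lambda)\,\dd\lambda}{z+\lambda},\qquad\frac1{S(z)}=1+\frac1z+\int_0^\infty\frac{\mu'(\lambda)\,\dd\lambda}{z+\lambda}.
\end{equation}
Here $\mu$ and $\mu'$ are $-1/\pi$ times the imaginary parts of $F$ and $1/S$ at $z=\lambda e^{i\pi}$. Both are smooth and decay rapidly, with their derivatives, at $0$ and $\infty$. The second formula is where we use the fact that $S$ has no zeros.

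Let $G_\lambda$ be the retarded Green operator of $-\Box+\lambda$ on a slab. The standard energy estimate gives $\|G_\lambda\varphi\|_{H^1}\lesssim\|\varphi\|$. This is uniform in the slab and in $\lambda\ge0$, since $\lambda$ enters only through a positive term of the energy. Put $\mathsf G_\lambda=\xi^{-2}G_{\lambda/\xi^2}$ and $\mathsf G[\mu]=\int\mu(\lambda)\mathsf G_\lambda\,\dd\lambda$. The resolvent identity $\mathsf G_\lambda-\mathsf G_{\lambda'}=(\lambda'-\lambda)\mathsf G_\lambda\mathsf G_{\lambda'}$ gives
\[
\mathsf G[\mu]\,\mathsf G[\mu']=\mathsf G[\mu\,\mathcal H\mu'+\mu'\,\mathcal H\mu],\qquad
\mathsf G_0\,\mathsf G[\mu]=\mathsf G_0\int\frac{\mu}{\lambda}\,\dd\lambda-\mathsf G[\mu/\lambda],
\]
where $\mathcal H\mu(\lambda)$ is the principal value of $\int\mu(\lambda')(\lambda'-\lambda)^{-1}\dd\lambda'$. Hence
\[
(1+\mathsf G_0+\mathsf G[\mu'])(1-\mathsf G[\mu])=1+c\,\mathsf G_0+\mathsf G[\mu'']
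\]
for some $c$ and $\mu''$ that depend only on $\mu$ and $\mu'$. The same calculation holds for the numbers $(z+\lambda)^{-1}$ in place of $\mathsf G_\lambda$, and then the left side is $1$ by \eqref{stieltjes}. By uniqueness of the Stieltjes transform, $c=0$ and $\mu''=0$. The factors commute, so the first is the inverse of the second. The energy estimate now gives
\begin{equation}\label{model}
\big\|(1-\mathsf G[\mu])^{-1}\xi^2\varphi\big\|_*\lesssim\|\varphi\|.
\end{equation}

\subsection{Thin slabs}

Take a slab of thickness $\delta\le\delta_0$, so that its causal pairs lie in convex neighbourhoods. We recall the Hadamard construction \cite[\S\S1.4, 2.1--2.3]{BGP}. Let $\mathsf R^j$ be the Riesz distribution obtained by analytic continuation of $\sigma^{\alpha-d/2}/C(\alpha)$ to $\alpha=j$, in normal coordinates on the future cone of $y$. There is a first order radial operator $\mathcal T$ such that, for smooth $a$ and $j\ge1$,
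\begin{equation}\label{transport}
-\Box(a\mathsf R^{j+1})=(-\Box a)\mathsf R^{j+1}+(a+j^{-1}\mathcal Ta)\,\mathsf R^j .
\end{equation}
The Hadamard coefficients $U_j(x,y)$ are smooth and satisfy $U_j+j^{-1}\mathcal TU_j=\Box U_{j-1}$. The first is $U_0=(-g)^{-1/4}=1+O(h^2)$ in normal coordinates. It satisfies $\mathcal TU_0=0$ and $-\Box(U_0\mathsf R^1)=\delta_y-(\Box U_0)\mathsf R^1$.

To include a mass we put, as in \cite{Ronge},
\[
\mathsf R^j_\lambda:=\sum_{n\ge0}\binom{-j}{n}\lambda^n\,\mathsf R^{j+n}.
\]
Comparing powers of $\lambda$ shows that the identities above remain true with $-\Box+\lambda$ acting on the left, and $\mathsf R^j_\lambda$ in place of $\mathsf R^j$. Therefore
\[
(-\Box+\lambda)\sum_{j=0}^NU_j\mathsf R_\lambda^{j+1}=\delta_y-(\Box U_N)\,\mathsf R_\lambda^{N+1}.
\]
Take $N=d+4$ and $\nu=N+1-d/2\ge6$. Summing the series shows that $\mathsf R^{N+1}_\lambda$ is a constant times $(\sigma/\lambda)^{\nu/2}J_\nu(\sqrt{\lambda\sigma})$, which is $O(\lambda^{-\nu/2})$. By uniqueness of retarded solutions and the energy estimate, $G_\lambda$ differs from the operator with kernel $\sum_jU_j\mathsf R_\lambda^{j+1}$ by $O(\lambda^{-\nu/2})$ in norm.

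In the tangent space, $\mathsf R^j_\lambda$ is the retarded fundamental solution of $(-\Box+\lambda)^j$, with Laplace transform $(Q(p)+\lambda)^{-j}$. This transform is bounded uniformly in $\lambda\geq 0$ when the real part of $p$ is a fixed timelike vector. So we may replace $\lambda$ by $\lambda/\xi^2$ and integrate against $\xi^{-2}\mu(\lambda)$ as distributions. By \eqref{stieltjes} and \eqref{laplace},
\begin{equation}\label{hadamard}
\mathsf G[\mu]=\sum_{j=0}^N\xi^{2j}\,U_j\,\xi^{-d}k_j(\sigma/\xi^2)+O(\xi^4).
\end{equation}
Here $k_j=(-1)^j\kappa_{F^{(j)}}/j!\in\mathcal S$, so $k_0=k$, and the error is measured in operator norm.

Compare \eqref{hadamard} with \eqref{split}, in which $\chi_0=1$ and $K_{\rm far}=0$ on the slab. Use \eqref{taylor} with $N=1$, and the fact that $b-1$ and $U_0-1$ are $O(h^2)$. Up to $O(\xi^4)$, the difference $\mathcal E=\bar K-\mathsf G[\mu]$ consists of operators of order $2$, together with $\xi^2$ times operators of order $0$. For large $\rho$, the estimates \eqref{order} give
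\begin{align*}
\|\mathcal E\|&\lesssim\delta^2+\xi^2\Lambda\lesssim\delta,\\
\|\mathcal E\psi\|&\lesssim\xi^2\big(\|\psi\|+\delta\|\psi\|_{H^1}\big)\lesssim\xi^2\delta\,\|\psi\|_{H^1}.
\end{align*}
Thus $\|\mathcal E\psi\|\lesssim\xi^2\delta\|\psi\|_*$, with a constant independent of $\delta$. Now write \eqref{eqn} as $(1-\mathsf G[\mu])\psi=\xi^2\varphi+\mathcal E\psi+\xi^2\tilde q\psi$. By \eqref{model}, $\|\psi\|_*\lesssim\|\varphi\|+\delta\|\psi\|_*$. We fix $\delta$ small enough to absorb the last term, and conclude that
\begin{equation}\label{thin}
\|\psi\|_*\lesssim\|\varphi\|\qquad\text{on every slab of thickness at most }\delta .
\end{equation}

\subsection{Long times}

Let $\vartheta$ be a smooth function of $t$. The commutator $[\vartheta,\bar K]$ has kernel $(\vartheta(x)-\vartheta(y))\bar K(x,y)$. By \eqref{split} it consists of an operator of order $1$, shells of size $1$ and a negligible term. By section \ref{sec:curv}, $[\vartheta,\bar K]1=\vartheta\bar K1-\bar K\vartheta=O(\xi^2)$. So \eqref{shell} and \eqref{order} bound its norm by $\Lambda^C$ on $L^2$, and by $\Lambda^C\xi^2$ from $H^1$ to $L^2$. That is,
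\begin{equation}\label{comm}
\|[\vartheta,\bar K]\psi\|\lesssim\Lambda^C\xi^2\|\psi\|_* .
\end{equation}

Let $t_i=t_*+i\delta/3$, and let $\vartheta_i$ be $0$ for $t\le t_i$ and $1$ for $t\ge t_{i+1}$. Let $\psi$ solve \eqref{eqn}, and let $M_i$ be the norm $\|\psi\|_*$ on $\{t_*<t<\min(t_i,T)\}$. By \eqref{thin}, $M_3\lesssim\|\varphi\|$. For $i\ge1$ we have
\[
(1-\bar K-\xi^2\tilde q)\,\vartheta_i\psi=\xi^2\vartheta_i\varphi+[\vartheta_i,\bar K]\,(1-\vartheta_{i+1})\psi,
\]
because the kernel of the commutator vanishes for $t(y)\ge t_{i+1}$. The function $(1-\vartheta_{i+1})\psi$ is supported in $t\le t_{i+2}$. Apply \eqref{thin} to $\vartheta_i\psi$ on the slab that begins at $t_i$, and use \eqref{comm}. This gives $M_{i+3}\lesssim\|\varphi\|+\Lambda^CM_{i+2}$. The number of steps needed to reach $T$ is independent of $\rho$, so \eqref{stable} follows.

\section{Fluctuations}\label{sec:fluct}

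Put $\varrho=\rho^{-1/2}\log\rho$. The condition on $\gamma$ ensures that $\varrho\le\xi^{5d+4}$ for large $\rho$. For a bounded measurable function $H$ on $\{0<t\le T\}$, Bernstein's inequality for Poisson sums gives
\begin{equation}\label{bern}
\Big|\,l^d\sum_{z\in\CS}H(z)-\int H\,\Big|\lesssim\varrho\,\sup|H|,
\end{equation}
except with probability $2e^{-c\log^2\rho}$. Suppose that $H$ depends on two points $x,y$. By the Mecke equation \cite{LP}, the expected number of pairs of elements for which \eqref{bern} fails is $O(\rho^2e^{-c\log^2\rho})$. The terms $z=x,y$ are negligible, since $l^d\ll\varrho$. We use \eqref{bern} for a fixed finite number of deterministic families $H$. After decreasing $c$, we may therefore assume that it holds for all of them, at all pairs of elements, with the probability stated in the theorem.

Taking $H=1$ shows that there are $O(\rho)$ elements. Taking indicator functions of intervals gives $|\Theta^{d/2}-\bar\Theta^{d/2}|\lesssim\varrho$. The functions $k(s^{2/d})$, $\chi(s^{2/d})$ and $\chi(s^{2/d}/4)$ are Lipschitz on $s\ge0$. Applying \eqref{bern} to the integrands of $\bar W$ and $\bar B1$, we obtain in turn
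\begin{equation}\label{close}
\begin{aligned}
|W-\bar W|&\lesssim\eta^{-2d}\varrho,&\qquad|K-\bar K|&\lesssim\xi^{-2d}\varrho,\\
\xi^2|q-\bar q|&\lesssim\xi^{-2d}\varrho,&\qquad|K'-\bar K'|&\lesssim\xi^{-3d}\varrho .
\end{aligned}
\end{equation}
One more application gives $|B_{m,\zeta}\phi-\bar B_{m,\zeta}\phi|\lesssim\xi^{-3d-2}\varrho\le\xi$. With \eqref{expansion}, this proves \eqref{main1}.

For the solutions we follow the usual analysis of Nystr\"om's method \cite{Anselone}. Only elements with $t_*<t\le T$ matter. Let $\mathcal G(x,y)$ be the kernel of $(1-\bar K')^{-1}-1$ on this slab, defined pointwise by the Volterra series. It satisfies
\[
\mathcal G=\bar K'+\mathcal G\bar K'=\bar K'+\bar K'(1-\bar K')^{-1}\bar K'.
\]
Since $|\bar K'|\lesssim\xi^{-d}$, the bound \eqref{stable} and the Cauchy--Schwarz inequality give $|\mathcal G|\lesssim\xi^{-2d-3}$.

Let $\mathbf K$, $\bar{\mathbf K}$ and $\mathbf G$ be the matrices with entries $l^dK'(x,y)$, $l^d\bar K'(x,y)$ and $l^d\mathcal G(x,y)$. We measure them by the maximum absolute row sum. Then
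\[
(1+\mathbf G)(1-\mathbf K)=1+(\mathbf G-\bar{\mathbf K}-\mathbf G\bar{\mathbf K})+(1+\mathbf G)(\bar{\mathbf K}-\mathbf K).
\]
By \eqref{bern} with $H=\mathcal G(x,\cdot)\bar K'(\cdot,y)$, the second term on the right is $O(\xi^{-3d-3}\varrho)$. By \eqref{close}, the third is $O(\xi^{-5d-3}\varrho)$. Both are $O(\xi)$, so
\begin{equation}\label{discrete}
\|(1-\mathbf K)^{-1}\|_\infty\lesssim\xi^{-2d-3}.
\end{equation}

The loss in \eqref{discrete} is made up by a more accurate comparison solution. Let $\psi_0=\phi_f$, and let $\psi_j$ be the retarded solution of
\[
L_0\psi_j=-\sum_{i=1}^jL_i\psi_{j-i}.
\]
These functions are smooth, independent of $\rho$, and supported in $t>t_*$. Take $N=2d+2$ and $\Psi=\sum_{j<N}\xi^j\psi_j$. By \eqref{expansion}, $\bar B_{m,\zeta}\Psi=f+O(\xi^N)$. By \eqref{close}, and \eqref{bern} with $H=\bar K'(x,\cdot)\Psi$,
\[
(1-\mathbf K)\big(B_{m,\zeta}^{-1}f-\Psi\big)=O\big(\xi^{N+2}+\xi^{-3d}\varrho\big)=O(\xi^{2d+4}).
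\]
So \eqref{discrete} gives $B_{m,\zeta}^{-1}f-\Psi=O(\xi)$. Since $\Psi=\phi_f+O(\xi)$, this proves \eqref{main2} and completes the proof of the theorem.

We note two consequences. First, as in \cite{BD,DG}, the operator defines a curvature estimator $\mathcal R:=-2B1$. By \eqref{main1} and \eqref{bern}, with probability as in the theorem,
\[
\max_{x\in\CS\cap D}|\mathcal R(x)-R(x)|\lesssim\xi,\qquad l^d\sum_{x\in\CS\cap D}\mathcal R(x)=\int_DR\,\sqrt{-g}\,\dd^dx+O(\xi).
\]
The Einstein--Hilbert action of $D$ is thus recovered from one sprinkling, even when there are caustics.

Second, suppose that $J^-(D)\cap\{t\ge0\}$ contains no cut pair, that $\zeta=\frac12$, and that $\phi$ vanishes near $\Sigma$. Then the theorem also holds with the factor $\chi(W)$ deleted. Indeed, the continuum analysis uses only (W1)--(W3). Choose $t_*$ so that $\phi$ also vanishes for $0\le t\le t_*$. For $x\in J^-(D)$ we can take $w$ to be a smooth function of $t(y)$ that is $0$ near $\Sigma$ and $1$ for $t\ge t_*/2$. For other $x$, which do not affect $D$, we can take $w=1-\chi(h/2\delta_0)$. In this case $B$ is a pure layer sum of the form \eqref{layers}, with $\alpha_d=-1$ and $c_\epsilon(n)=k\big((\epsilon n/v_d)^{2/d}\big)$. It makes no reference to $\Sigma$, and in Minkowski spacetime it is Lorentz invariant.

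\section{Summary}

We have constructed a retarded causal set d'Alembertian in every dimension $d\ge2$ and established its continuum limit on the future of a Cauchy surface in any smooth globally hyperbolic spacetime. Compared with \cite{DG,Glaser,BBD}, there is no assumption that the limit is local, none about caustics, and no averaging over sprinklings. The solutions of the discrete equation converge as well, for any mass and curvature coupling.

The theorem concerns the operator \eqref{B}, and it does not determine how the original operators of \cite{DG} behave at caustics. Our operator uses infinitely many layers and a second scale $\eta$. Its cutoff depends on how far the causal set extends to the past, although this affects $\bar B\phi$ only at order $\xi^\infty$. The range of $\gamma$ comes from crude bounds in section \ref{sec:fluct} and makes $\xi$ much larger than $l$. It remains to find the smallest nonlocality scale for which the solutions converge.

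\begin{thebibliography}{99}

\bibitem{Sorkin} R.~D. Sorkin. Does locality fail at intermediate length-scales? arXiv:gr-qc/0703099.

\bibitem{BD} D.~M.~T. Benincasa and F.~Dowker. The scalar curvature of a causal set. \emph{Phys. Rev. Lett.} 104:181301, 2010.

\bibitem{DG} F.~Dowker and L.~Glaser. Causal set d'Alembertians for various dimensions. \emph{Class. Quant. Grav.} 30:195016, 2013.

\bibitem{Glaser} L.~Glaser. A closed form expression for the causal set d'Alembertian. \emph{Class. Quant. Grav.} 31:095007, 2014.

\bibitem{Belenchia} A.~Belenchia. Universal behaviour of generalized causal set d'Alembertians in curved spacetime. arXiv:1510.04665.

\bibitem{ASS} S.~Aslanbeigi, M.~Saravani and R.~D. Sorkin. Generalized causal set d'Alembertians. \emph{JHEP} 06:024, 2014.

\bibitem{BBD} A.~Belenchia, D.~M.~T. Benincasa and F.~Dowker. The continuum limit of a 4-dimensional causal set scalar d'Alembertian. arXiv:1510.04656.

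\bibitem{MW} L.~Machet and J.~Wang. On the continuum limit of Benincasa-Dowker-Glaser causal set action. arXiv:2007.13192.

\bibitem{Johnston} S.~Johnston. Quantum fields on causal sets. PhD thesis, arXiv:1010.5514.

\bibitem{XDS} Nomaan X, F.~Dowker and S.~Surya. Scalar field Green functions on causal sets. \emph{Class. Quant. Grav.} 34:124002, 2017.

\bibitem{Kastrati} A.~Kastrati. Construction of causal set propagators in $2+1$-dimensional constant-curvature spacetimes from two-link paths. arXiv:2610.26221.

\bibitem{BK} M.~Bogu\~n\'a and D.~Krioukov. Local d'Alembertian for causal sets. arXiv:2506.18745.

\bibitem{Madsen} N.~Madsen. Reconstruction of the Riemann tensor from causal order and element counts. arXiv:2610.36695.

\bibitem{Riesz} M.~Riesz. L'int\'egrale de Riemann-Liouville et le probl\`eme de Cauchy. \emph{Acta Math.} 81:1--223, 1949.

\bibitem{Johnston2} S.~Johnston. Correction terms for propagators and d'Alembertians due to spacetime discreteness. \emph{Class. Quant. Grav.} 32:195020, 2015.

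\bibitem{BS} A.~N. Bernal and M.~S\'anchez. Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions. \emph{Lett. Math. Phys.} 77:183--197, 2006.

\bibitem{BEE} J.~K. Beem, P.~E. Ehrlich and K.~L. Easley. \emph{Global Lorentzian Geometry}, 2nd edition. Marcel Dekker, 1996.

\bibitem{Penrose} R.~Penrose. Any space-time has a plane wave as a limit. In \emph{Differential Geometry and Relativity}, pages 271--275. Reidel, 1976.

\bibitem{Whitney} H.~Whitney. Differentiable even functions. \emph{Duke Math. J.} 10:159--160, 1943.

\bibitem{GS} G.~W. Gibbons and S.~N. Solodukhin. The geometry of small causal diamonds. \emph{Phys. Lett.} B649:317--324, 2007.

\bibitem{Seeley} R.~T. Seeley. Extension of $C^\infty$ functions defined in a half space. \emph{Proc. Amer. Math. Soc.} 15:625--626, 1964.

\bibitem{Hormander} L.~H\"ormander. Oscillatory integrals and multipliers on $FL^p$. \emph{Ark. Mat.} 11:1--11, 1973.

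\bibitem{BBL} A.~Belenchia, D.~M.~T. Benincasa and S.~Liberati. Nonlocal scalar quantum field theory from causal sets. arXiv:1411.6513.

\bibitem{BGP} C.~B\"ar, N.~Ginoux and F.~Pf\"affle. \emph{Wave Equations on Lorentzian Manifolds and Quantization}. European Mathematical Society, 2007.

\bibitem{Ronge} L.~Ronge. Hadamard expansions for powers of causal Green's operators and ``resolvents''. arXiv:2304.03011.

\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Anselone} P.~M. Anselone. \emph{Collectively Compact Operator Approximation Theory and Applications to Integral Equations}. Prentice-Hall, 1971.

\end{thebibliography}

\end{document}
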